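\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Selectable Heaps without Soft Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandlund and Zhang (SODA '22) proved that unmodified Fibonacci heaps and Brodal queues can select or extract their $k$ smallest elements, or delete any $k$ elements, in $O(k\log(n/k))$ amortized and worst-case time, respectively. Their proof depends on soft heaps, through the tree selection algorithm of Kaplan et al.\ (SOSA '19). We give an elementary proof of the same theorem. Tree selection is done by a recursion whose only step pairs the two smallest nodes of a constant-size set, and it is analyzed by one geometric series. The degree bound for Fibonacci heaps reduces to the inequality of arithmetic and geometric means. As a consequence, optimal lazy search trees need no soft heaps either.
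\end{abstract}

\section{Introduction}

Binary heaps~\cite{Wil64} insert an element and extract the minimum in $O(\log n)$ time. Fibonacci heaps~\cite{FT87} bring insertion, merge, and decrease-key down to $O(1)$ amortized time, and Brodal queues~\cite{Bro96} attain these bounds in the worst case. Sandlund and Zhang~\cite{SZ22} found that the last two structures also handle three batch operations efficiently.
\begin{itemize}
\item $\op{SelectK}(k)$ reports the $k$ smallest elements, unsorted.
\item $\op{Delete}(e_1,\dots,e_k)$ removes $k$ elements given by pointers.
\item $\op{ExtractK}(k)$ reports and removes the $k$ smallest elements.
\end{itemize}
The third is the first followed by the second, so we treat only those two. Throughout, $n$ is the size of the heap, $1\le k\le n$, and $\log x$ means $\max(1,\log_2x)$. Ties are broken by a fixed order on the elements, so keys are distinct.

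\subsection{Results}

The main theorem of~\cite{SZ22} says that these operations take $O(k\log(n/k))$ time, amortized in a Fibonacci heap and worst-case in a Brodal queue, with no change to either structure. We reprove it as Theorems~\ref{thm:fib} and~\ref{thm:brodal}.

Most of the difficulty lies in selecting from a heap-ordered tree while spending constant time per node examined. We know of two earlier ways to do this. Frederickson~\cite{Fre93} reaches $O(k)$ time on binary trees through a series of increasingly intricate algorithms. Kaplan, Kozma, Zamir, and Zwick~\cite{KKZZ19} run best-first search with a soft heap~\cite{Cha00,KTZ13}. The second way is the one taken in~\cite{SZ22}, and it also appears in recent work on selection under partial information~\cite{Ber26}. It is short once soft heaps are granted. In full, it requires building a soft heap, bounding its amortized time and its corruption, adapting it to report corrupted items, and analyzing the search.

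We replace all of this by Lemma~\ref{lem:select}. From a heap-ordered tree we lazily derive another one in which each node stands for two old nodes. After about $\log_2 k$ repetitions the root stands for $k$ nodes, and merely computing that root uncovers the $k$ smallest. The recursion uses no auxiliary priority queue, no corrupted keys, and no potential function.

Several ingredients are borrowed. Frederickson's \emph{clans} already group nodes recursively, represent a group by its largest key, and pass on and split the leftover candidates. Treating two successive minima as one item is also the basic step of soft heaps, and our count resembles the corruption bounds of~\cite{KTZ13,KKZZ19}. The reduction from large degrees to degree three is from~\cite{KKZZ19}. What we believe is new is that clans of size two suffice at every level, provided the candidates are split only when their number reaches a suitable constant.

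It remains to bound the degrees of the nodes examined. Sandlund and Zhang remark that convexity would do so if these nodes had disjoint subtrees. As they do not, an extremal argument is used for Fibonacci heaps instead. We make the subtrees disjoint with the heap's own cut operation. For Brodal queues we keep their count of violating nodes by low and high rank, and observe that it covers ordinary children too. We delete by filling each vacancy with a leaf, as in a binary heap, which avoids a case analysis on ranks.

\subsection{Application to lazy search trees}

Lazy search trees~\cite{SW20} are sorted dictionaries that order their elements only as far as queries demand. Selectable heaps were introduced in~\cite{SZ22} to make them optimal. That reduction uses heaps only through their operations, so it inherits the new proof. We include it for completeness and claim no novelty for it.

\subsection{Organization}

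Section~\ref{sec:select} gives the selection algorithm. Sections~\ref{sec:fib} and~\ref{sec:brodal} prove the main theorem for Fibonacci heaps and Brodal queues. Section~\ref{sec:lst} treats lazy search trees, and Section~\ref{sec:end} concludes.

\subsection{Corequisite reading}

We use two textbook facts: in $O(m)$ worst-case time one can find the $k$ smallest of $m$ unsorted elements~\cite{BFPRT73}, and arrange $m$ elements into a binary heap~\cite{Flo64}. Beyond these, the main theorem needs only the invariants and standard update steps of the two heaps it concerns. They are stated in Section~\ref{sec:fib} and Appendix~\ref{app}. No result of~\cite{SZ22,KKZZ19,Fre93} is assumed.

\section{Heap-ordered tree selection}
\label{sec:select}

We explore trees lazily. At first only the root is known, and \emph{expanding} a known node reveals its children. A node that is known but not expanded is \emph{open}.

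Let $T$ be an infinite heap-ordered tree in which every node has one, two, or three children. We define a tree $T'$ of the same kind. Each open node of $T'$ carries a \emph{pool}, which is a nonempty set of open nodes of $T$. Nodes of $T'$ are made by the following procedure.

\begin{quote}
$\op{Pair}(P)$: Twice, remove a smallest node from $P$, expand it, and add its children to $P$. Return a new node with pool $P$ and the key of the second node removed.
\end{quote}
The root of $T'$ is $\op{Pair}(\{r\})$, where $r$ is the root of $T$. A node of $T'$ with pool $P$ is expanded as follows.
\begin{quote}
If $|P|<20$, its only child is $\op{Pair}(P)$. Otherwise split $P$ arbitrarily into halves $P_1,P_2$ whose sizes differ by at most one. The children are $\op{Pair}(P_1)$ and $\op{Pair}(P_2)$.
\end{quote}
Three properties hold once the root of $T'$ is made, and after each expansion in $T'$.
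\begin{enumerate}
\item[(a)] A node returned by $\op{Pair}$ is at least as large as the two nodes removed, and no larger than any node of its pool. This follows from the heap order of $T$, and it makes $T'$ heap-ordered.
\item[(b)] The pools partition the open nodes of $T$, since an expanded node hands its whole pool to its children.
\item[(c)] Every pool has at most $23$ nodes, and if $T'$ has more than one open node, every pool has at least $10$. Indeed, $\op{Pair}$ increases the size of a pool by between $0$ and $4$, there is only one pool until the first split, and a split yields halves of size $10$ to $12$.
\end{enumerate}
Thus a node of $T'$ accounts for two nodes of $T$, while open nodes become ten times rarer. The proof below only uses that $10$ is sufficiently larger than $2$.

\begin{lemma}
\label{lem:select}
The $k$ smallest nodes of $T$ can be found with fewer than $8k$ expansions in $T$ and $O(k)$ further time. They are among the expanded nodes.
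\end{lemma}

\begin{proof}
Choose $h\ge1$ with $k\le2^h\le2k$, and put $T_0=T$ and $T_{j+1}=T_j'$. Compute the roots of $T_1,\dots,T_h$ in turn. This terminates, as an expansion in $T_{j+1}$ causes at most four in $T_j$. Then return the $k$ smallest expanded nodes of $T$, using linear-time selection.

\emph{Correctness.} Let $\tau$ be the key of the root of $T_h$, which is the only open node of $T_h$. No node is removed by two calls of $\op{Pair}$. So, applying (a) from level $h$ down to level $0$, we find $2^h\ge k$ distinct expanded nodes of $T$ with keys at most $\tau$. Applying (a) and (b) in the same order, every open node of every $T_j$ has key at least $\tau$. By heap order, so does every unexpanded node of $T$. The answer is therefore correct.

\emph{Cost.} Suppose that $T_j$ ends with $e_j$ expanded and $a_j$ open nodes. Then $e_h=0$, and $a_0\le2e_0+1$ because degrees are at most three. Each known node of $T_{j+1}$ was made by exactly two expansions in $T_j$. Together with (b) and (c), this gives
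\[
e_j=2(e_{j+1}+a_{j+1}),\qquad a_{j+1}\le\max(1,\;a_j/10)\qquad(0\le j<h).
\]
Unrolling both relations,
\[
e_0=\sum_{j=1}^h2^ja_j\le\sum_{j=1}^h2^j\Bigl(1+\frac{a_0}{10^j}\Bigr)\le4k-2+\frac{a_0}{4}<4k+\frac{e_0}{2}.
\]
Hence $e_0<8k$. Since $e_{j+1}\le e_j/2$, there are $\sum_je_j/2\le e_0$ calls of $\op{Pair}$ in all. By (c), each takes $O(1)$ time apart from the expansions it requests.
\end{proof}

Call a set of nodes in a forest \emph{closed} if it contains all ancestors of its members.

\begin{theorem}
\label{thm:select}
Let $F$ be a finite heap-ordered forest with $t$ roots and at least $k$ nodes, in which the children of a node $x$ can be listed in $O(1+c(x))$ time. The $k$ smallest nodes can be found, without altering $F$, in time
\[
O\Bigl(t+k+\sum_{x\in X}c(x)\Bigr)
\]
for some closed set $X$ with $k\le|X|\le8k$.
\end{theorem}

\begin{proof}
We reduce degrees as in~\cite{KKZZ19}. Arrange the roots in a temporary binary heap, whose top will be the root of $T$. To expand $x$, arrange its children in $F$ in another temporary binary heap, in $O(1+c(x))$ time. The children of $x$ in $T$ are the top of this new heap and the at most two children of $x$ in the binary heap that contains $x$. A node that would be childless gets a dummy child of key $\infty$, and so does each dummy.

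The tree $T$ is heap-ordered and contains all nodes of $F$, and ancestors in $F$ remain ancestors in $T$. Apply Lemma~\ref{lem:select}, and let $X$ be the set of expanded nodes other than dummies.
\end{proof}

\section{Fibonacci heap selection}
\label{sec:fib}

A Fibonacci heap~\cite{FT87} is a heap-ordered forest whose trees arise from single nodes by three kinds of steps. A \emph{link} takes two roots of equal degree and makes the larger an unmarked child of the smaller. A \emph{cut} detaches a node from its parent. If that parent is not a root, it becomes marked, or is cut in turn if it was already marked. A \emph{removal} deletes a root and turns its children into roots. To \emph{consolidate} is to link until all roots have different degrees and then update the pointer to the minimum.

We keep the usual potential, the number of roots plus twice the number of marked non-roots. The amortized costs are $O(1)$ for a cut with its cascade, $O(1+d)$ for removing a root of degree $d$, and $O(\log n)$ for consolidating, after which $O(\log n)$ roots remain~\cite{FT87}.

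\begin{lemma}[\cite{FT87}]
\label{lem:size}
After any sequence of these steps, the subtree of a node of degree $d$ has at least $\phi^d$ nodes, where $\phi=(1+\sqrt5)/2$.
\end{lemma}

\begin{proof}
The $i$th oldest child had degree at least $i-1$ when it was linked and has lost at most one child since. For $d\ge1$, induction on height gives at least $2+\sum_{i=2}^d\phi^{i-2}=2+\phi^d-\phi$ nodes.
\end{proof}

\begin{lemma}
\label{lem:fibdeg}
A closed set $X$ of $m$ nodes in a Fibonacci heap has total degree at most $m+m\log_\phi(n/m)$.
\end{lemma}

\begin{proof}
Imagine cutting the non-roots of $X$, parents first. Each is cut from a root, so nothing cascades and fewer than $m$ edges are lost. The nodes of $X$ are now roots of disjoint trees, so their new degrees satisfy $\sum_x\phi^{d_x}\le n$ by Lemma~\ref{lem:size}. The inequality of arithmetic and geometric means gives $\phi^{\sum_xd_x/m}\le n/m$.
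\end{proof}

\begin{theorem}
\label{thm:fib}
In a Fibonacci heap, each of $\op{SelectK}(k)$, $\op{ExtractK}(k)$, and $\op{Delete}(e_1,\dots,e_k)$ takes $O(k\log(n/k))$ amortized time.
\end{theorem}

\begin{proof}
Note that $\log n\le k+\log(n/k)=O(k\log(n/k))$, so we can afford to consolidate. To select, consolidate and apply Theorem~\ref{thm:select} with $c(x)$ the degree of $x$. Lemma~\ref{lem:fibdeg} bounds the sum by $O(k\log(n/k))$.

To delete, cut each $e_i$ that is not yet a root, in $O(k)$ amortized time. The $e_i$ are now roots, so they form a closed set. Remove them, at a cost bounded by Lemma~\ref{lem:fibdeg}, and consolidate.
\end{proof}

\section{Brodal queue selection}
\label{sec:brodal}

A Brodal queue consists of a tree whose root $t_1$ is the minimum, and possibly a second tree with root $t_2$. Nodes have ranks. A node smaller than its parent is \emph{violating}, and lies in one of two lists $V(x),W(x)$ owned by some smaller node $x$. Appendix~\ref{app} states the invariants (S1--S5, O1--O5, R1--R3) and the update steps (P1--P4) that we quote from~\cite{Bro96}.

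Let $N(x)$ consist of the children of $x$ and the members of $V(x)$ and $W(x)$. The next count is the one that~\cite{SZ22} applies to the lists alone.

\begin{lemma}
\label{lem:brodeg}
In a forest of $n$ nodes satisfying S2--S4, O4, and O5, every set $X$ of $k$ nodes has $\sum_{x\in X}|N(x)|=O(k\log(n/k))$.
\end{lemma}

\begin{proof}
Let $m=\lceil\log(n/k)\rceil$. By S4, O4, and O5, each $N(x)$ has at most $(7+6+\alpha)m$ nodes of rank below $m$. The subtrees of the nodes of rank $r$ are disjoint by S2 and have at least $2^r$ nodes each by S3. So at most $\sum_{r\ge m}n/2^r\le2k$ nodes have rank $m$ or more. Each of them has at most one parent and lies in at most one list. The sum is thus at most $(13+\alpha)mk+4k$.
\end{proof}

\begin{theorem}
\label{thm:brodal}
In a Brodal queue, each of $\op{SelectK}(k)$, $\op{ExtractK}(k)$, and $\op{Delete}(e_1,\dots,e_k)$ takes $O(k\log(n/k))$ worst-case time.
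\end{theorem}

\begin{proof}
To select, regard each violating node as a child of the owner of its list, and let all other nodes keep their parents. By O2 and O3 every non-root is then larger than its parent, so we have a heap-ordered forest with at most two roots. The children of $x$ in it are found by scanning $N(x)$. Theorem~\ref{thm:select} with $c(x)=|N(x)|$ and Lemma~\ref{lem:brodeg} give the bound.

Now let $X$ be a set of $k$ nodes to delete. If $k\ge n/4$, insert the other elements into a new queue in $O(n)=O(k)$ time. Otherwise we may assume $t_1\notin X$, since $t_1$ can be removed last by an ordinary extract-min. We collect possible violations in a temporary list $L$. A node that enters $L$ is unlinked from its previous list (P2).
\begin{enumerate}
\item Eliminate the second tree (P1), and move the $O(\log n)$ members of $V(t_1)$ to $L$.
\item Detach $k$ leaves (P3). Call this set $Z$, and match $X\setminus Z$ with $Z\setminus X$ arbitrarily.
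\item Move $Z$ and all $N(x)$ with $x\in X$ to $L$. For each matched pair $(x,z)$, put $z$ in the place of $x$. That is, $z$ takes over the rank, parent, and children of $x$, and any entry for $x$ in the child array of $t_1$, but keeps its own key and lists. Unlink the nodes of $X$ from all lists, including $L$, and discard them.
\item While $L$ is nonempty, take a node out of it and, if it is violating, record it at $t_1$ (P4).
\end{enumerate}
We claim that after each step all invariants hold, except that a violating node may be in $L$ instead of a list required by O3. For steps 1, 2, and 4 this is Lemma~\ref{lem:prim}. Step 3 leaves $t_1$, the shape of the tree, and the rank at each position as they were, which preserves S1--S5, O1, and R1. In that step the $V$ and $W$ lists only lose members, and no remaining member changes rank, which preserves O2, O4, O5, R2, and R3. Finally, every surviving node that gets a new parent or loses its list is in $L$. This proves the claim. As $L$ ends empty, the result is a Brodal queue.

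Step 1 takes $O(\log n)$ time and step 2 takes $O(k)$. Apply Lemma~\ref{lem:brodeg} to the forest after step 2, with $Z$ as isolated nodes of rank $0$. It shows that step 3 takes $O(k\log(n/k))$ time and leaves $O(k\log(n/k))$ nodes in $L$. Step 4 adds none and spends $O(1)$ time on each.
\end{proof}

\section{Optimal lazy search trees}
\label{sec:lst}

The proof of the main theorem is complete. This section derives its application by the reduction of~\cite{SZ22}.

A lazy search tree partitions its $n$ elements by key order into unsorted \emph{gaps} $\Delta_1,\dots,\Delta_m$. A query splits one gap at the queried position. As in the analysis of~\cite{SW20}, each distinct query is taken to create a new gap. A gap is \emph{zero-}, \emph{one-}, or \emph{two-sided} according to how many of its ends were made by queries. Call a key change \emph{outward} if the element stays in its gap and moves toward the queried end nearest in rank, or in either direction if there is none. Put $B=\sum_i|\Delta_i|\log_2(n/|\Delta_i|)$.

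We take three facts from~\cite{SW20}. First, a biased search tree~\cite{BST85} over the gaps finds the gap $\Delta$ of a new element and updates its weight in $O(\log(n/|\Delta|))$ worst-case time. All its other operations, including split and join, take $O(\log n)$. Second, given the $j$ smallest or largest elements of a gap, $O(j)$ time suffices to test whether a query falls among them and, if so, to answer it. Third, $\Omega(B+n)$ total time is necessary.

\begin{theorem}[\cite{SZ22}]
Let $d$ be the size of the gap concerned, and $k$ the size of its smaller part after a query.
\begin{enumerate}
\item Insertion takes $O(\log(n/d))$, deletion $O(\log n)$, and an outward key change $O(1)$ worst-case time. A query takes $O(k\log(d/k)+\log n)$ amortized time. Any sequence of $n$ insertions and distinct queries takes $O(B+n)$ time.
\item The query bound is worst-case for a two-sided gap, and for a one-sided gap whose larger part stays one-sided.
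\item Two one-sided gaps queried at the same end can be merged in $O(1)$ time. Alternatively, if key changes may take $O(\log n)$ time, any two gaps can be merged in $O(1)$ time and all bounds are worst-case.
\end{enumerate}
\end{theorem}

\begin{proof}
We show how to store one gap, using Brodal queues. Each representation can be built in linear time. Suppose a min-heap holds the smallest elements of the gap, or a max-heap the largest. To \emph{peel} it, call $\op{SelectK}(j)$ for $j=1,2,4,\dots$ until the query is located or the heap is exhausted. If the query is $\ell$ elements from the end, delete those elements and build a new gap from them. By Theorem~\ref{thm:brodal} the costs sum to $O(\ell\log(d/\ell))$.

For the alternative in part 3, keep every element in both a min-heap and a max-heap. Peel the two in alternation and delete from both. Gaps are merged by merging their heaps, and keys are changed by deletion and insertion.

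Otherwise, store a zero-sided gap as a list and a one-sided gap as one heap facing its queried end. Outward changes and merges take $O(1)$ time. Peeling meets the query bound if $\ell\le d/2$. In the remaining cases a query costs $O(d)$ and lowers the potential $\sum_i|\Delta_i|\cdot(\text{number of unqueried ends of }\Delta_i)$ by at least $d/2$. An insertion raises this potential by at most $2$.

A two-sided gap built on $d_0$ elements is divided by two fixed separators into thirds, stored as a min-heap, a list, and a max-heap. Until $d_0/20$ elements have been inserted, removed, or changed, the median lies in the list and each heap holds over a quarter of the gap. An outward change is then a key change toward the top of a heap, or a move of an element of the list. A query peels both heaps in alternation. If both are exhausted then $k\ge d/4$, and we rebuild.

The separators are renewed by global rebuilding~\cite{Ove83}. Give each operation a budget equal to its time bound within the gap, which is at least the number of elements it changes. Time is divided into phases. In a phase that starts with $s$ elements, an operation of budget at least $s/100$ rebuilds the gap at once and ends the phase. An operation of smaller budget $b$ spends $Cb$ steps on a second copy. This copy is built from the elements as they were when the phase began, each being saved before its first change, and then the operations of the phase are replayed on it. The work needed is $O(s+\sum b)$. So for a large constant $C$ the copy takes over, ending the phase, while $\sum b<s/50$. Separators thus last at most two phases, or fewer than $d_0/20$ changes.

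For the total, write $B=n\log_2n-\sum_i|\Delta_i|\log_2|\Delta_i|$. An insertion raises $B$ by at least $\log_2\frac{n+1}{d+1}$, because $x\log_2(1+1/x)$ is increasing. A split raises $B$ by at least $k\log_2(d/k)$. This pays for all but $O(1)$ per insertion and $O(\log n)$ per query. Finally, all gaps but one have a size $x\le n/2$, so that $(n/x)^x\ge2^{x-1}n/x\ge n$. Hence $(m-1)\log_2n\le B$, and there are $m-1$ queries.
\end{proof}

\section{Conclusion}
\label{sec:end}

The selectable heap theorem follows from one pairing recursion and one degree count for each heap. Lemma~\ref{lem:select} is also a short proof of Frederickson's $O(k)$ bound for selection in a binary heap, and can be substituted wherever that bound is used. We have not tried to optimize its constants, and it would be interesting to know how few comparisons this method can make.

\appendix

\section{Brodal queue overview}
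\label{app}

This appendix records what we use from~\cite{Bro96}. Write $p(x)$ for the parent of $x$, $r(x)\ge0$ for its rank, and $n_i(x)$ for its number of children of rank $i$. The lists $V(x)$ and $W(x)$ are doubly linked, and a node lies in at most one list. For an integer constant $\alpha$, the invariants are as follows.
\begin{description}
\item[Shape.] (S1) Leaves have rank $0$. (S2) $r(x)<r(p(x))$. (S3) $n_{r(x)-1}(x)\ge2$ when $r(x)>0$. (S4) $n_i(x)\le7$ and $n_i(x)\ne1$. (S5) $r(t_1)\le r(t_2)$ if $t_2$ exists.
\item[Order.] (O1) $t_1$ is the minimum. (O2) No member of a list is smaller than its owner. (O3) Each violating node is in a list of another node. (O4) $W(x)$ has at most $6$ members of each rank. (O5) The $i$th member from the back of $V(x)$ has rank at least $\lfloor(i-1)/\alpha\rfloor$, so at most $\alpha m$ members have rank below $m$.
\item[Roots.] (R1) $2\le n_i(t_j)\le7$ for all $i<r(t_j)$. (R2) $|V(t_1)|\le\alpha r(t_1)$. (R3) Members of $W(t_1)$ have rank below $r(t_1)$.
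\end{description}
Arrays indexed by rank give access to the children of the roots and to $W(t_1)$. Counters called guides maintain R1 at the roots and O4 at $t_1$.

\begin{lemma}[{\cite[Section 3]{Bro96}}]
\label{lem:prim}
The following steps have the stated worst-case costs. They preserve the invariants, except that P2 may break O3 for the unlinked node. In P3 and P4 we assume that there is one tree and that $V(t_1)$ is empty, and both steps keep it so.
\begin{enumerate}
\item[P1.] In a queue of at least three nodes, merge the second tree into the first, in $O(\log n)$ time.
\item[P2.] Unlink a node from its list, in $O(1)$ time.
\item[P3.] If at least three nodes will remain, detach a rank-$0$ child of $t_1$ and unlink it from any list containing it, in $O(1)$ time.
\item[P4.] Record a violating node in $W(t_1)$, restoring O3 for that node, in $O(1)$ time.
\end{enumerate}
Steps P2--P4 remain valid when some violating nodes are held in lists of detached nodes, or in an ownerless list $L$. They add nothing to those lists.
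\end{lemma}

Step P1 opens Brodal's extract-min, P3 is his procedure for cutting off a child of the root, and P4 completes his decrease-key. Under our assumptions R2 is trivial and R3 follows from S2.

The last part of the lemma is not stated separately in~\cite{Bro96}, so we give the reason. The transformations behind these steps never search a list not owned by $t_1$, and never add to one. They touch such a list only to unlink a node that is not violating or is being recorded at $t_1$. A node to which they give a new parent is larger than that parent, or has moved to a parent no larger than its old one, or is recorded at $t_1$. Hence they leave no violating node unlisted, whoever owns the other lists and however long those are.

\end{document}
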